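# Natural operations on Hochschild cohomology: braces, corners and Mac Lane homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all natural transformations between Hochschild cohomology groups of associative algebras, assuming neither linearity nor an origin on cochains. Over a field, they all come from the little disks operad if and only if the field is algebraic over $\mathbb Q$. In general the remaining operations are computed from the Mac Lane homology of the ground ring.

**Contents.** 1. Introduction. 2. The operad of universal cocycles. 3. Weak equivalences. 4. Cohomology operations. 5. The universal algebra. 6. Fields and the integers. Appendix A. Diagonals, bar constructions and functor homology.

## 1. Introduction

Batanin, Berger and Markl [BBM, Theorem 5.9] proved that the operad $\mathcal B$ of natural operations on Hochschild cochains and its suboperad of braces are chain models of the little disks operad. The word "natural" carries four restrictions there. An operation is multilinear, acts on cochains, is defined in all degrees at once, and is a combination of trees.

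Batanin and Markl [BM, Theorem A] showed that the last restriction amounts to naturality for monoids in all additive symmetric monoidal categories. Markl had already remarked [Ma, Introduction] that a notion independent of the cochain complex would be preferable. Later work, such as Wahl's on Hochschild chains [Wa] and the Lie analogue of Dotsenko and Khoroshkin [DK], again concerns operations on the chain level.

We drop all four restrictions. Hochschild cohomology is a contravariant functor for the inclusions of corners $eAe\subset A$, where $e$ is an idempotent. This is the form taken, for algebras, by its functoriality for fully faithful functors [Ke]. Let $\mathrm{Op}^l(\mathbf m)$ consist of all natural transformations of *set-valued* functors
$$HH^{m_1}\times\cdots\times HH^{m_n}\longrightarrow HH^l .$$
Theorem 5.5 states that, for every commutative ground ring $k$ and all $m_i\ge0$,
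$$\mathrm{Op}^l(\mathbf m)\;\cong\;H^l\,\mathrm{Hom}_k\big(\mathsf Z,\ \mathsf G\otimes k\big).$$
Here $\mathsf G$ is an explicit cobar complex which carries the little disks operations, and $\mathsf Z$ is the bar construction on the Mac Lane complex of $k$. It follows that **over a field, the little disks give all operations exactly when the field is algebraic over $\mathbb Q$**. Over a perfect field of characteristic $p$ exactly one more generator is needed, the obstruction in $HH^3$ to lifting modulo $p^2$. Over $\mathbb Z$ there is a new operation with values in $HH^5$.

In sections 2 and 3 we compute the cohomology of the operad generated by universal cocycles. Section 4 constructs operations from it and from the Mac Lane complex. In section 5 we prove that there are no others, by evaluating an arbitrary operation on one very large algebra. Section 6 makes the answer explicit, and the appendix collects standard facts.

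Several ingredients are borrowed.

- The operations on algebras over the little disks are due to F. Cohen [Co]. Their brace formulas, and the multilinear form of our cobar complex, are due to Tourtchine [To].
- The large algebra is a diagram algebra of Gerstenhaber and Schack [GS].
- Lemma 5.1 combines Pirashvili's vanishing lemma [Pi] with a version of the permutation argument of [Ma, BM].
- Lemma 3.5 imitates Lazard elimination.
- The complex $\mathsf Z$ is a form of second-order topological Hochschild homology, cf. [DLR], and the two obstruction classes of section 6 are classical.

**Convention.** An *algebra* is a unital associative $k$-algebra which is projective as a $k$-module. This is no restriction over a field. We do not treat non-projective algebras or dg algebras. We use the classical degrees, $C^l(A)=\mathrm{Hom}(A^{\otimes l},A)$, and put $C[1]^j=C^{j+1}$. In sections 2 and 3 the ground ring is $\mathbb Z$ and rings are arbitrary.

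## 2. The operad of universal cocycles

**2.1. Multiplicative operads.** Let $O$ be a nonsymmetric operad with a map from the operad of unital monoids, and let $\alpha\in O(1)$ be its identity. The groups $O(l)$ form a cosimplicial group. We write $C(O)$ for its complex, with $\delta=\sum(-1)^id^i$, and $N(O)$ for the normalized subcomplex. The cup product $xy$ makes $C(O)$ a dg ring.

For $x\in O(l)$ one has $d^0x=\alpha x$ and $d^{l+1}x=x\alpha$. An inner coface $d^i$ substitutes $\alpha^2$ into the $i$th input, and $s^i$ substitutes $1$ into the $(i+1)$st. With the differential disregarded, $C(O)=\bigoplus_lO(l)$ is the free $O$-algebra on $\alpha$.

**2.2. Cell complexes.** For $m\ge0$, the *sphere* $S^m$ is $\mathbb Z$ in degree $m$, and the *disk* $D^m$ is the identity of $\mathbb Z$ in degrees $m,m+1$. A *cell complex* $M$ is a direct sum of spheres and disks. Each summand has a positive integer *weight*, and there are finitely many summands of each weight.

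Let $F=F_M$ be the multiplicative operad with a universal chain map $M\to N(F)$. An $F$-algebra is a ring with a normalized $m$-cocycle for each $S^m$ and a normalized $m$-cochain for each $D^m$. The operad is graded by weight, and
$$C(F)=A_0\oplus I .$$
Here $I$ is the part of positive weight, and $A_0=\mathbb Z[\alpha]$ has cohomology $\mathbb Z$ in degree $0$.

**2.3. Braces.** The brace $g\{x_1,\dots,x_r\}$ is the signed sum of all substitutions of $x_1,\dots,x_r$, in this order, into $g$, the other inputs being filled by $\alpha$. By [GJ, GV], braces define a product on the bar construction
$$\mathsf B=\mathbb Z\oplus\bar{\mathsf B}=\bigoplus_{r\ge0}I[1]^{\otimes r}$$
which makes it a dg bialgebra. The component of length one of $[g]\cdot[x_1|\cdots|x_r]$ is $\pm[g\{x_1,\dots,x_r\}]$. The commutator of two words of length one is their Gerstenhaber bracket.

**2.4. Definition.** Let $V\subset M[1]$ be spanned by the spheres, and let $T(V)$ be the tensor Hopf algebra with $V$ primitive. Let $L(V)\subset T(V)$ be the smallest graded subgroup which contains $V$ and is closed under graded commutators and squares of odd elements. Put
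$$\mathcal H(V)=T(V)\big/\big(L(V)^{\le-2}\big),\qquad \mathsf G=\mathrm{Cob}\,\mathcal H(V),$$
where $\mathrm{Cob}$ is the cobar construction.

The elements of $L(V)$ are primitive, so $\mathcal H(V)$ is a Hopf algebra. It equals $T(V)$ if $M$ contains no $S^0$. The primitives of $\mathsf B$ are the words of length one, and these have degree $\ge-1$. Hence the bialgebra map $T(V)\to\mathsf B$ factors through $\mathcal H(V)$. By adjunction we get a map of dg rings
$$\gamma:\mathsf G\longrightarrow\mathbb Z\oplus I\subset C(F).$$

## 3. Weak equivalences

In 3.1–3.4 we assume that $M$ contains no $S^0$. We write $A$ for the ring $C(F)$ and put $\bar A=A/\mathbb Z$.

**3.1. Lemma.** *The ring $A$ is the tensor ring on a free abelian group $Y=\mathbb Z\alpha\oplus Y_+$, where*
$$Y_+=\bigoplus_{S^m\subset M}Y\otimes\bar A^{\otimes m-1}\ \oplus\bigoplus_{D^m\subset M}\bar A^{\otimes m}\tag{1}$$
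*and each summand is embedded by the corresponding cochain.*

*Proof.* Normalized $m$-cocycles on a ring $A$ are the bimodule maps from the bimodule $\Omega^mA=(\Omega^1A)^{\otimes_Am}$ of noncommutative forms [CQ]. If $A=T(Y)$, then $\Omega^1A=A\otimes Y\otimes A$. So for $m\ge1$,
$$\Omega^mA=A\otimes Y\otimes\bar A^{\otimes m-1}\otimes A .$$
Thus a normalized $m$-cocycle on $T(Y)$ is freely determined by its values on $Y\otimes\bar A^{\otimes m-1}$.

Now define $Y$ and $A=T(Y)$ by (1), recursively in the weight. Then $A$ is tautologically an $F$-algebra. Given an element $b$ of an $F$-algebra $B$, the same recursion forces a ring map $\phi:A\to B$ with $\phi(\alpha)=b$. For a sphere $f$, the cocycles $\phi f$ and $f\phi^{\otimes m}$ agree on $Y\otimes\bar A^{\otimes m-1}$, and hence everywhere. So $A$ is the free $F$-algebra on $\alpha$. ∎

**3.2. Indecomposables.** Put $J=I/I^2=A_0\otimes Y_+\otimes A_0$. This cosimplicial group is the sum of a copy of $J_m$ for each $S^m$ and a copy of $K_m$ for each $D^m$, where
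$$J_m=A_0\otimes_A\Omega^mA\otimes_AA_0,\qquad K_m=A_0\otimes\bar A^{\otimes m}\otimes A_0 .$$
We write their elements as $u\,f(a_1,\dots,a_m)\,v$ and $u\,g(a_1,\dots,a_m)\,v$, with $f$ a symbol for a cocycle and $g$ a symbol for a cochain.

These groups make sense whether or not $M$ has such a cell. Indeed, they occur in $I/I^2$ for $M\oplus S^m$ and $M\oplus D^m$, in the part linear in the new symbol. For $m\ge1$ the maps $f\mapsto\delta g$ and $g\mapsto f$ give an exact sequence
$$0\to J_{m+1}\to K_m\to J_m\to0.\tag{2}$$
It is the base change of $0\to\Omega^{m+1}A\to A\otimes\bar A^{\otimes m}\otimes A\to\Omega^mA\to0$, which splits because $\Omega^mA$ is free.

Every $K_m$, $m\ge0$, is acyclic. Indeed, it is a tensor product of complexes. The first factor is $A_0$, with differential $\alpha^b\mapsto\sum_{i=0}^b(-1)^i\alpha^{b+1}$, and this is contractible.

**3.3. Lemma.** *The projection $\pi:\bar{\mathsf B}\to I[1]\to J[1]$ is a quasi-isomorphism.*

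*Proof.* By Lemma 3.1, $I^r/I^{r+1}=J^{\otimes_{A_0}r}$. Let $J'$ be one of these groups. The kernel of $J\otimes J'\to J\otimes_{A_0}J'$ is the image of the injection
$$j(x\otimes y)=x\alpha\otimes y-x\otimes\alpha y .$$
Since $\delta\alpha=\alpha^2$, we have
$$\delta j(x\otimes y)=j\big(\delta'x\otimes y-(-1)^{|x|}x\otimes\delta''y\big),$$
where $\delta'$ omits the last coface and $\delta''$ omits the first. The complex $(J,\delta')$ is contracted by the last codegeneracy, taken with a sign. So the kernel is acyclic.

Consequently, the map from the non-unital tensor ring on $J$ to $\bigoplus_rI^r/I^{r+1}$ is a quasi-isomorphism. Filter $\bar{\mathsf B}$ by the powers of $I$; this filtration is finite in each weight. The lemma is thereby reduced to the case of a tensor ring, where it is standard (A.2). ∎

**3.4. Proposition.** *The map $T(V)\to\mathsf B$ is a quasi-isomorphism.*

*Proof.* It suffices to show that the multiplication $V\otimes\mathsf B\to\bar{\mathsf B}$ is a quasi-isomorphism. The claim then follows from $T(V)=\mathbb Z\oplus V\otimes T(V)$ by induction on the weight. By 3.2 and 3.3, we must therefore prove that for each $m\ge1$ the map of degree $m$
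$$\beta_m:\mathsf B\to J_m,\qquad x\mapsto\pi([f]\cdot x),$$
is a quasi-isomorphism.

Let $m=1$, so that $J_1=A_0\otimes Y\otimes A_0$. The universal derivation $f$ identifies $J$ with the part of $J_1$ of positive weight. On that part $\beta_1=\pm\pi$. The part of weight zero is $\Omega^1A_0$. Consider the sequence
$$0\to\Omega^1A_0\to A_0\otimes A_0\to A_0\to0,$$
whose middle term is acyclic as in 3.2. It shows that $\Omega^1A_0$ has cohomology $\mathbb Z$, generated by $f(\alpha)=\beta_1(1)$.

For the induction, let $x\in\mathsf B$ be a cycle. Then $\pi([g]\cdot x)\in K_m$ lifts $\beta_m(x)$. By the Leibniz rule in the bialgebra belonging to $M\oplus D^m$, its differential is $\pm\pi([\delta g]\cdot x)$. So the connecting map of (2) takes the class of $\beta_m(x)$ to that of $\pm\beta_{m+1}(x)$. This connecting map is bijective because $K_m$ is acyclic. ∎

We now allow cocycles of degree $0$, that is, central elements.

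**3.5. Lemma.** *Let $M=S^0\oplus M_1$, with $z$ the generator of $S^0$. There are a cell complex $M'$ and a morphism $\iota:F_{M'}\to F_M$ with the following properties.*

1. *The spheres of $M'$ are the spheres $f$ of $M_1$ and, for each such $f$ of degree $m\ge1$, a sphere $f'$ of degree $m-1$. The weight of $f'$ is the sum of the weights of $f$ and $z$. One has $\iota f=f$ and $\iota f'=[z,f]$.*
2. *The map $\mathbb Z[z]\otimes F_{M'}\to F_M$, $z^j\otimes x\mapsto z^j\iota(x)$, is an isomorphism of cosimplicial groups.*

*Proof.* For a ring $R$, consider the normalized cochains $N(R[t],R)$, where $t$ acts on $R$ by zero. They come from the cosimplicial group $\mathrm{Hom}(\mathbb Z[t]^{\otimes\bullet},X^\bullet)$, where $X^\bullet=C^\bullet(R)$. The normalized bar complex of $\mathbb Z[t]$ is the sum of a contractible complex and the span of the cycles $[\,]$ and $[t]$. By A.1 there is a decomposition, natural in $X$,
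$$N(R[t],R)\cong NX\oplus NX[-1]\oplus P,$$
with $P$ naturally contractible. The first two components of a cochain $f$ are its restriction to $R$ and the restriction of $\sum_i\pm f(\dots,t,\dots)$.

In each $t$-degree, the functor $N^m(R[t],R)$ of $X$ is a retract of a finite sum of functors $N^jX$. So is the group of $m$-cocycles of $P$. These functors are thus represented by retracts of finite sums of disks, that is, by sums of disks. Give $t$ the weight of $z$. We obtain a cell complex $M'$, with the spheres listed in (1), such that $F_{M'}$-structures on $R$ are the chain maps $M_1\to N(R[t],R)$.

We use two constructions. In both, cochains are extended linearly over auxiliary central variables $u$ and $s$. If $R$ is an $F_{M'}$-algebra, then $R[z]$ is an $F_M$-algebra by
$$\tilde f\big(p_1(z),\dots,p_m(z)\big)=f\big(p_1(t+u),\dots,p_m(t+u)\big)\big|_{u=z}.$$
If $A$ is an $F_M$-algebra, then it is an $F_{M'}$-algebra by
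$$\hat f\big(p_1(t),\dots,p_m(t)\big)=f\big(p_1(z-s),\dots,p_m(z-s)\big)\big|_{s=z}.$$
Both commute with $\delta$, being composites with ring homomorphisms. The second formula defines $\iota$. Since the cochains are normalized, it gives (1) for a suitable sign of $f'$.

Perform the two constructions one after the other, in either order. The result is the original cochain with its variable shifted by $u-s$, and this shift vanishes upon substitution. Hence $R\to R[z]$ is a map of $F_{M'}$-algebras, and the evaluation $A[z]\to A$ is a map of $F_M$-algebras.

It follows that the map $\chi:C(F_{M'})[z]\to C(F_M)$ of (2) is a map of $F_M$-algebras. Let $\psi$ be the $F_M$-algebra map in the opposite direction which fixes $\alpha$. By freeness, $\chi\psi=\mathrm{id}$ and $\psi\iota$ is the inclusion. So $\psi\chi=\mathrm{id}$ too. Finally, $\chi$ is cosimplicial because $z$ is central. ∎

The main theorem of this section is the following.

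**3.6. Theorem.** *For every cell complex $M$, the groups $F(l)$ and $\mathcal H(V)$ are free abelian, and $\gamma:\mathsf G\to C(F)$ is a chain homotopy equivalence.*

*Proof.* Fix $w$. We work in weights $\le w$ and discard heavier cells. We prove in addition that $T(V)\to\mathcal H(V)$ has a coalgebra section in this range. Let $n_j$ be the number of spheres $S^0$ of weight $j$. We argue by lexicographic induction on $(n_1,\dots,n_w)$.

If all $n_j$ vanish, then Lemma 3.1, Proposition 3.4 and A.2 show that $\gamma$ is a quasi-isomorphism. Otherwise apply Lemma 3.5 to a sphere $z$ of degree $0$ and minimal weight. This decreases the sequence. Let $V'$ be the shifted span of the spheres of $M'$, and put $\Lambda=\mathbb Z\oplus\mathbb Zz$. We claim that multiplication is an isomorphism of coalgebras
$$\Lambda\otimes\mathcal H(V')\cong\mathcal H(V).\tag{3}$$

Let $\partial$ be the derivation of $T(V')$ with $\partial f=f'$ and $\partial f'=0$, where $\partial f=0$ if $f$ has degree $-1$ in $V$. It has square zero, lowers degrees and preserves $L(V')$. So it descends to $\mathcal H(V')$. Form the smash product in which $z^2=0$ and $[z,-]=\partial$. In it, the sum of $\mathbb Zz$ and the image of $L(V')$ is closed under commutators and odd squares, and vanishes in degrees $\le-2$. Hence $\mathcal H(V)$ maps to the smash product. The assignment $f'\mapsto[z,f]$ defines the inverse, since $z^2=0$ in $\mathcal H(V)$. This proves (3).

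We have $\mathrm{Cob}\,\Lambda=\mathbb Z[z]$. By (3) and A.2, the multiplication $\mathbb Z[z]\otimes\mathrm{Cob}\,\mathcal H(V')\to\mathsf G$ is a quasi-isomorphism. By 3.5(1), the maps $\gamma$ carry it to the isomorphism 3.5(2). So $\gamma$ is a quasi-isomorphism for $M$, and freeness is inherited from $M'$. The section for $V$ is the product of $\Lambda\subset T(V)$ with the section for $V'$ followed by $T(V')\to T(V)$.

In each weight, $\gamma$ is a quasi-isomorphism of bounded below complexes of free groups. It is therefore a homotopy equivalence. ∎

**3.7. Little disks.** Let $M$ be a sum of spheres. Let $\mathrm{Br}(M)$ be the free algebra on $M$ over the non-unital brace operad, with a unit adjoined. The symmetric groups act freely on that operad. So by [BBM, Theorem 5.9], $\mathrm{Br}(M)\otimes k$ computes the homology of the free algebra on $M\otimes k$ over the chains on the little disks.

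**3.8. Corollary.** *For every $k$, the map $\mathrm{Br}(M)\otimes k\to C(F)\otimes k$ is surjective on cohomology. It is bijective on cohomology if $M$ contains no $S^0$.*

*Proof.* As in 2.4, there are maps $\mathrm{Cob}\,T(V)\to\mathrm{Br}(M)\to C(F)$. Precomposing with the section constructed above gives $\gamma$. This proves surjectivity.

By the description of braces through trees [BBM, Proposition 5.2], $\mathrm{Br}(M)$ is the free graded ring on the elements $f\{x_1,\dots,x_r\}$. Thus, for its bar construction $\mathsf B'$, the multiplication $V\otimes\mathsf B'\to\bar{\mathsf B}'$ followed by the projection to the indecomposables is an isomorphism. That projection is a quasi-isomorphism by A.2. As in 3.4, it follows that $T(V)\to\mathsf B'$ is a quasi-isomorphism. So $\mathrm{Cob}\,T(V)\to\mathrm{Br}(M)$ is a homotopy equivalence, and Theorem 3.6 gives the second claim. ∎

## 4. Cohomology operations

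We return to the ground ring $k$.

**4.1. Definition.** A *corner embedding* $A\to B$ is an isomorphism of $A$ onto $eBe$ for an idempotent $e\in B$. The *restriction* $HH^*(B)\to HH^*(A)$ is induced by $f\mapsto e\,f(-,\dots,-)\,e$.

For $\mathbf m=(m_1,\dots,m_n)$ with $n\ge0$ and $m_i\ge0$, an element of $\mathrm{Op}^l(\mathbf m)$ is a family of maps of sets
$$\theta_A:HH^{m_1}(A)\times\cdots\times HH^{m_n}(A)\to HH^l(A),$$
one for each algebra $A$, which commutes with restrictions.

From now on $M=S^{m_1}\oplus\cdots\oplus S^{m_n}$, with all weights equal to $1$, and $F$ stands for $F_M\otimes k$. An $F$-algebra is an algebra with normalized cocycles $f_1,\dots,f_n$. We put $G^*=H^*(\mathsf G\otimes k)\cong H^*C(F)$.

**4.2. The Mac Lane complex.** Let $\mathcal P$ be the category of the modules $k^r$, $r\ge0$. It is strict monoidal under the Kronecker product. For a module $A$ define simplicial modules
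$$Q_q(A)=\bigoplus_{X_0\to\cdots\to X_q}X_0\otimes k[\mathrm{Hom}(X_q,A)],\qquad \mathsf L_q=\bigoplus_{X_0\to\cdots\to X_q}X_0\otimes X_q^* .$$
The sums run over chains in $\mathcal P$, the symbol $k[-]$ denotes the free module on a set, and the faces omit one object.

The tensor product of chains makes $\mathsf L$ a simplicial algebra, augmented by the trace. If $A$ is an algebra, then $Q(A)$ is a simplicial algebra too. Linearization gives a natural multiplicative map
$$\nabla:Q(A)\to\mathsf L\otimes A,$$
and the trace turns it into an augmentation $\epsilon:Q(A)\to A$.

For $A\in\mathcal P$, this is a resolution, by an extra degeneracy. Since $Q$ commutes with filtered colimits, it is a resolution for all projective $A$. By A.1, $\epsilon$ induces a quasi-isomorphism from $C^\bullet(A)$ to the cosimplicial module
$$\tilde C^l(A)=\mathrm{Hom}\big(Q_l(A)^{\otimes l},A\big).$$
Restriction to a corner is defined on $\tilde C$ by the same formula as in 4.1.

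**4.3. The complex of operations.** Let $\mathsf Z_l=\mathsf L_l^{\otimes l}$ be the diagonal of the bar construction $B(k,\mathsf L,k)$. Consider the cosimplicial module
$$\mathsf O^l=\mathrm{Hom}\big(\mathsf Z_l,F(l)\big).$$
By A.1 and Theorem 3.6,
$$\mathsf O\simeq\mathrm{Hom}(\mathsf Z,C(F))\simeq\mathrm{Hom}(\mathsf Z,\mathsf G\otimes k).\tag{4}$$
For $c\in\mathsf O^l$ and an $F$-algebra $A$, define $c_A\in\tilde C^l(A)$ by
$$c_A(x_1,\dots,x_l)=\sum c(\lambda_1\otimes\cdots\otimes\lambda_l)(a_1,\dots,a_l),\qquad\text{where }\nabla x_j=\sum\lambda_j\otimes a_j .\tag{5}$$
The map $c\mapsto c_A$ is cosimplicial, because $\nabla$ is a map of simplicial algebras.

**4.4. Proposition.** *For a cocycle $c\in\mathsf O^l$, the class of $c_A$ in $HH^l(A)$ depends only on the classes of $c$ and of $f_1,\dots,f_n$. It defines an operation $\theta_c\in\mathrm{Op}^l(\mathbf m)$.*

*Proof.* Add to $M$ a disk $D^{m_i-1}$ with generator $g_i$ for each $m_i\ge1$, and let $F^+$ be the resulting operad. The two morphisms $F\to F^+$ given by $f_i\mapsto f_i$ and by $f_i\mapsto f_i+\delta g_i$ are sections of the morphism $g_i\mapsto0$. By Theorem 3.6 the latter induces a homotopy equivalence $C(F^+)\to C(F)$, and hence one of the complexes $\mathsf O$. So the two morphisms agree on $H^*(\mathsf O)$. This proves independence of the representatives $f_i$.

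Let $e\in B$ be an idempotent. As $k\times k$ is separable, all classes are represented by normalized cocycles relative to the subalgebra spanned by $e$ and $1-e$ [GS]. On relative cochains, restriction to $eBe$ is a morphism of multiplicative operads. With these representatives, (5) shows that $c_B$ restricts to $c_{eBe}$. ∎

The unit and the trace split $k$ off $\mathsf Z$, and so split $G^l$ off $H^l(\mathsf O)$. By Corollary 3.8, the operations coming from this summand are exactly those induced by cocycles of $\mathrm{Br}(M)\otimes k$. We call them the *little disks operations*.

**4.5. Remark.** Let $\eta\in\mathrm{Hom}(\mathsf Z_p,k)$ and $g\in F(q)$ be cocycles. Then $\eta$ defines an operation $\theta_\eta$ with no arguments. Under the Alexander–Whitney map in (4), $\eta\otimes g$ acts on $A$ by
$$(x_1,\dots,x_{p+q})\mapsto\eta_A(x_1',\dots,x_p')\cdot g_A(\epsilon x_{p+1},\dots,\epsilon x_{p+q}),$$
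where $x'$ is the front $p$-face of $x$. This formula defines a right action of $C(A)$ on $\tilde C(A)$ which extends the cup product. Hence $\theta_{\eta\otimes g}=\theta_\eta\cup\theta_g$.

## 5. The universal algebra

For $X\in\mathcal P$, the free algebra $F\langle X\rangle=\bigoplus_rF(r)\otimes X^{\otimes r}$ is a free module by Theorem 3.6. Fix a small full subcategory $\mathcal A$ of the category of $F$-algebras which contains all $F\langle X\rangle$.

Let $\mathsf W^{q,l}$ be the module of natural transformations $Q_q(A)^{\otimes l}\to A$ on $\mathcal A$. Its diagonal is a cosimplicial module $\mathsf W$, and (5) defines a map $\mathsf O\to\mathsf W$.

**5.1. Lemma.** *The map $\mathsf O\to\mathsf W$ is a quasi-isomorphism.*

*Proof.* We have
$$\mathrm{Hom}(X^1,A)\times\cdots\times\mathrm{Hom}(X^l,A)=\mathrm{Hom}_{\mathcal A}\big(F\langle X^1\oplus\cdots\oplus X^l\rangle,A\big).$$
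So $Q_q(-)^{\otimes l}$ is a sum of representable functors. By the Yoneda lemma,
$$\mathsf W^{q,l}=\prod\mathrm{Hom}\big(X_0^1\otimes\cdots\otimes X_0^l,\ F\langle X_q^1\oplus\cdots\oplus X_q^l\rangle\big),$$
the product being over $l$-tuples of chains in $\mathcal P$.

Fix $l$. Decompose the free algebra into $3^l$ summands, according to whether each $X^j$ occurs zero times, once, or at least twice. Each summand gives the diagonal of an $l$-fold cosimplicial module. In the $j$th direction, this module is a product of complexes computing $\mathrm{Ext}^*(\mathrm{Id},\Phi)$ for functors $\Phi$ on $\mathcal P$. If $X^j$ does not occur, then $\Phi$ is constant. If it occurs at least twice, then $\Phi=\mathrm{Id}\otimes\Phi'$ with $\Phi'(0)=0$. In both cases the complex is acyclic by A.3.

The one remaining summand is
$$\bigoplus_{\sigma\in\Sigma_l}\mathsf W_\sigma,\qquad\mathsf W_\sigma\cong\mathrm{Hom}\big(\mathsf L_q^{\otimes l},F(l)\big).$$
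Here $\mathsf W_\sigma$ consists of the transformations (5) with the inputs taken in the order $x_{\sigma1},\dots,x_{\sigma l}$. This sum is stable under the cosimplicial operators in both directions. By A.1 we may replace $\mathsf W$ by its diagonal. The part with $\sigma=\mathrm{id}$ is $\mathsf O$.

Regard $\sigma$ as a word. An inner coface $d^i$ replaces the letter $i$ by two consecutive letters. The outer cofaces prefix a new smallest letter or append a new largest one. So the terms with $\sigma\ne\mathrm{id}$ form a complementary subcomplex, and it remains to contract it.

Let $b$ be maximal such that $\sigma$ begins with $1,2,\dots,b$. The cofaces $d^0,\dots,d^b$ increase $b$ by one, and the others preserve it. On $\mathsf W_\sigma$ put $h=(-1)^{b-1}s^{b-1}$, and put $h=0$ if $b=0$. The codegeneracy $s^{b-1}$ deletes the letter $b$, so $h$ preserves our subcomplex. The cosimplicial identities give
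$$h\delta x=\sum_{i\le b}(-1)^{i+b}s^bd^ix+\sum_{i>b}(-1)^{i+b-1}s^{b-1}d^ix=x-\delta hx .\qquad∎$$

**5.2. A poset of algebras.** Let $\mathcal I$ be the set of functors $i:S\to\mathcal A$, where $S$ is a nonempty finite subset of the ordered set $\mathbb N$. Order $\mathcal I$ by restriction, and put $A_i=i(\max S)$. For $i\le j$ the functor $j$ provides a morphism $A_i\to A_j$, which we write $a\mapsto a^j$. We obtain a functor $\mathcal I\to\mathcal A$ which is surjective on objects.

Let $\mathsf E$ be the diagonal of the triply cosimplicial module
$$\mathsf E^{p,q,l}=\prod_{i_0\ge\cdots\ge i_p}\mathrm{Hom}\big(Q_q(A_{i_p})^{\otimes l},A_{i_0}\big).$$
A natural transformation $c$ gives the element of $\mathsf E$ with components $c_{A_{i_p}}(-)^{i_0}$. Taking the component of the constant chain at $i$ gives a cosimplicial map $\mathrm{ev}_i:\mathsf E\to\tilde C(A_i)$.

**5.3. Lemma.** *The map $\mathsf W\to\mathsf E$ is a quasi-isomorphism.*

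*Proof.* Fix $q$ and $l$. Let $\Phi=Q_q(-)^{\otimes l}$, which is a projective functor on $\mathcal A$. The complex $\mathsf E^{\bullet,q,l}$ consists of the natural transformations from the complex of projective functors
$$R_p(B)=\bigoplus_{i_0\ge\cdots\ge i_p}k[\mathrm{Hom}_{\mathcal A}(A_{i_0},B)]\otimes\Phi(A_{i_p})$$
to the forgetful functor. By A.1 it suffices to show that $R_\bullet\to\Phi$ is a resolution.

Now $R_\bullet(B)$ is the chain complex of the poset of pairs $(i,v:A_i\to B)$, with coefficients $\Phi(A_i)$. The augmentation is onto. A cycle of the augmented complex involves only functors $i$ whose domains lie below some integer $r$. Extend such an $i$ to $i^+$ by $i^+(r)=B$, using $v$ as the last arrow.

The map $(i,v)\mapsto(i^+,\mathrm{id}_B)$ is monotone, and $(i,v)\le(i^+,\mathrm{id}_B)$. So our cycle is homologous to one on the subposet of pairs $(j,\mathrm{id}_B)$ such that the domain of $j$ has maximum $r$ and $j(r)=B$. On this subposet the coefficients are constant, and there is a least element. Hence the cycle is a boundary. ∎

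**5.4. The algebra $\mathcal U$.** Put
$$\mathcal U=F(0)\oplus\bigoplus_{i\le j}A_j\,e_{ji}.$$
For $t\in F(l)$ with $l\ge1$, set
$$t(a_1e_{i_0i_1},\dots,a_le_{i_{l-1}i_l})=t(a_1^{i_0},\dots,a_l^{i_0})\,e_{i_0i_l},\tag{6}$$
and let the value be zero if the indices do not match. Arguments from $F(0)$ are first substituted into $t$. If no input is left, the result lies in $F(0)$.

Since $F$ is nonsymmetric and the maps $A_i\to A_j$ are $F$-morphisms, this makes $\mathcal U$ an $F$-algebra. It is projective as a module. Its corner at $e_{ii}$ is $A_i$, and its cocycles restrict to those of $A_i$.

For a chain $i_0\ge\cdots\ge i_l$, let $\kappa_j:A_{i_l}\to\mathcal U$ be the linear map $a\mapsto a^{i_{j-1}}e_{i_{j-1}i_j}$. Define $\rho:\tilde C^l(\mathcal U)\to\mathsf E^l$ by
$$\rho(c)_{i_0\dots i_l}(x_1,\dots,x_l)\,e_{i_0i_l}=e_{i_0i_0}\;c\big(Q(\kappa_1)x_1,\dots,Q(\kappa_l)x_l\big)\;e_{i_li_l}.$$
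This map has three properties.

(a) *It is a chain map.* The product $\kappa_j(a)\kappa_{j+1}(a')$ is the image of $aa'$ under the map $\kappa_j$ of the chain with $i_j$ omitted. This handles the inner cofaces. The outer ones follow from $e_{i_0i_0}\kappa_1(a)=\kappa_1(a)e_{i_1i_1}$ and $\kappa_l(a)e_{i_li_l}=e_{i_{l-1}i_{l-1}}\kappa_l(a)$.

(b) *For $c\in\mathsf O$, the element $\rho(c_{\mathcal U})$ is the image of $c$ in $\mathsf E$.* This follows from (5), (6) and the naturality of $\nabla$ for linear maps.

(c) *The composite $\mathrm{ev}_i\,\rho$ is the restriction to the corner $A_i$.* This is immediate from the definition.

We can now prove the main theorem.

**5.5. Theorem.** *For every commutative ring $k$ and every $\mathbf m$, the map $c\mapsto\theta_c$ is an isomorphism*
$$H^l\,\mathrm{Hom}_k(\mathsf Z,\mathsf G\otimes k)\;\cong\;H^l(\mathsf O)\;\xrightarrow{\ \cong\ }\;\mathrm{Op}^l(\mathbf m).$$
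*The little disks operations form the direct summand $G^l$.*

*Proof.* By Lemmas 5.1 and 5.3 we may identify $H^l(\mathsf E)$ with $H^l(\mathsf O)$. For an operation $\theta$ and an $F$-algebra $A$, write $\theta(A)$ for the value of $\theta$ on the classes of the cocycles of $A$.

By (b), $\rho(\theta_c(\mathcal U))=[c]$. Hence $[c]\mapsto\theta_c$ is injective. More precisely, let $\mathcal U_0$ be the algebra built from the category $\mathcal A_0$ of the free algebras $F\langle X\rangle$. Then $[c]$ is determined by the single value $\theta_c(\mathcal U_0)$.

Now let $\theta$ be any operation. Given $\mathcal A$, put $c_{\mathcal A}=\rho(\theta(\mathcal U))\in H^l(\mathsf O)$. By (c) and the naturality of $\theta$,
$$\theta_{c_{\mathcal A}}(A_i)=\mathrm{ev}_i\,\rho\big(\theta(\mathcal U)\big)=\theta(A_i)\qquad\text{for all }i\in\mathcal I .$$
So $\theta_{c_{\mathcal A}}$ agrees with $\theta$ on all objects of $\mathcal A$.

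For an arbitrary $F$-algebra $A$, apply this to $\mathcal A=\mathcal A_0\cup\{\mathcal U_0,A\}$. The resulting class $c$ satisfies $\theta_c(\mathcal U_0)=\theta(\mathcal U_0)$, so it does not depend on $A$. Therefore $\theta=\theta_c$. ∎

## 6. Fields and the integers

**6.1. The little disks operations over a field.** We use the theorems of Poincaré–Birkhoff–Witt and Milnor–Moore [MM].

In characteristic $0$ we have $\mathcal H(V)\otimes k=U(\mathfrak h)$. Here $\mathfrak h$ is the free graded Lie algebra on $V$ modulo the ideal generated by its part of degree $\le-2$. As a coalgebra $U(\mathfrak h)$ is symmetric, so $G^*=S(\mathfrak h[-1])$. This is the free non-negatively graded Gerstenhaber algebra on generators of degrees $m_1,\dots,m_n$.

In characteristic $p$, the Hopf algebra $\mathcal H(V)\otimes k$ is the restricted enveloping algebra of the restricted Lie algebra $\mathfrak h$ generated by $V$ in it. As a coalgebra it is a tensor product, indexed by a homogeneous basis of $\mathfrak h$. The factor of a basis element $y$ is $\langle1,y,\dots,y^{p-1}\rangle$ if $y$ is even or $p=2$, and $\langle1,y\rangle$ otherwise.

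For $p=2$, it follows that $G^*$ is the polynomial algebra on the classes $[y]$. For odd $p$, it is the free graded commutative algebra on the classes $[y]$ and, for even $y$, the classes
$$\zeta(y)=\sum_{0<i<p}\tfrac1p\tbinom pi\,[y^i|y^{p-i}].$$
Thus $G^*$ is generated by the cup product, the bracket and Cohen's operations $\xi$ and $\zeta$, as written in [To].

**6.2. The lifting obstruction.** Let $k$ be perfect of characteristic $p$, and let $W_2$ be its ring of Witt vectors of length two. Lift an algebra $A$ to a free $W_2$-module, and lift its product to a bilinear map. The associator is $p$ times a $3$-cocycle. Its class $\omega(A)$ is the obstruction to an associative lift. Choosing the lift compatibly with a corner shows that $\omega\in\mathrm{Op}^3(\emptyset)$.

We check that $\omega\ne0$. Let $E=k^3$. Form a linear category whose objects are the points $P$ and lines $L$ of $\mathbb P^2(\mathbb F_p)$, viewed as subspaces of $E$, together with two objects $s,t$. Endomorphisms are scalars, and the other nonzero morphism spaces are
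$$\mathrm{Hom}(P,s)=\mathrm{Hom}(t,L)=k,\qquad\mathrm{Hom}(s,t)=E,$$
$$\mathrm{Hom}(P,t)=E/P,\qquad\mathrm{Hom}(s,L)=E/L,\qquad\mathrm{Hom}(P,L)=E/(P+L).$$
Composition is given by the projections. Let $A$ be the algebra of this category.

Suppose that $A$ lifts. Then its idempotents lift, and the kernels of the lifted compositions give points and lines of $\mathbb P^2(W_2)$ lifting the $P$ and $L$. If $P\subset L$, the lift of $E$ maps onto the lift of $\mathrm{Hom}(P,L)$, which is free of rank one, and both kernels are killed. So incidences are preserved.

Normalize the lifts of $(1{:}0{:}0)$, $(0{:}1{:}0)$, $(0{:}0{:}1)$, $(1{:}1{:}1)$ to be standard. The lifts of their iterated joins and meets are then forced. Project $(j{:}0{:}1)$ from $(1{:}1{:}0)$ to the line $y=z$, and project back from $(0{:}1{:}0)$ to the line $y=0$. The result is $(j+1{:}0{:}1)$. After $p$ steps we find that $p=0$ in $W_2$, a contradiction.

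**6.3. Theorem.** *Let $k$ be a field, let $\Omega^1_k$ be its module of absolute Kähler differentials, and let $\Gamma^s$ denote divided powers. Then*
$$\mathrm{Op}^l(\mathbf m)\cong\bigoplus_{s\ge0}\mathrm{Hom}_k\big(\Gamma^s\Omega^1_k,\ G^{l-2s}\oplus G^{l-2s-3}\big),$$
*where the term $G^{l-2s-3}$ is omitted in characteristic $0$. In particular:*

1. *All operations are little disks operations if and only if $k$ is algebraic over $\mathbb Q$.*
2. *In that case $\mathrm{Op}^*(\mathbf m)$ is the free non-negatively graded Gerstenhaber algebra on the arguments. If all $m_i\ge1$, the operations additive in each argument are exactly the elements of $H^*(\mathcal B(n))\otimes k$.*
3. *If $k$ is perfect of characteristic $p$, every operation is uniquely of the form $g_0+\omega\cup g_1$, with $g_0$ and $g_1$ little disks operations.*

*Proof.* By Theorem 5.5, $\mathrm{Op}^l(\mathbf m)=\bigoplus_j\mathrm{Hom}(H_j(\mathsf Z),G^{l-j})$. The bar spectral sequence
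$$E^2_{s,t}=\mathrm{Tor}^{\pi_*\mathsf L}_{s,t}(k,k)\Longrightarrow H_{s+t}(\mathsf Z)$$
is evaluated with A.4. It has $\Gamma^s\Omega^1_k$ in bidegree $(s,s)$. In characteristic $p$ it has a second copy in bidegree $(s+1,s+2)$. All other terms vanish. The differential $d^r$ raises $t-s$ by $2r-1\ge3$, so the sequence collapses. This gives the formula.

Claim (1) follows because $G^0\ne0$ and because, in characteristic $0$, $\Omega^1_k$ vanishes exactly for algebraic extensions of $\mathbb Q$.

The first part of (2) is 6.1. Doubling the $i$th argument multiplies the component of degree $w$ in that argument by $2^w$. So the multi-additive operations form the multilinear part of $G^*$. By Corollary 3.8 and [BBM, Theorem 5.9], that part is $H^*(\mathcal B(n))\otimes k$.

In case (3) we have $\Omega^1_k=0$. So $H_*(\mathsf Z)$ is one-dimensional in degrees $0$ and $3$ and zero otherwise. By 6.2, $\omega$ spans $\mathrm{Op}^3(\emptyset)$. Now apply Remark 4.5. ∎

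**6.4. Example.** Over $\mathbb Q$, the operations on one class $x\in HH^2$ form the algebra $\mathbb Q[x]\otimes\Lambda([x,x])$. Over a perfect field of characteristic $p$, including $p=2$, every algebra satisfies $\omega\cup\omega=0$, because $\mathrm{Op}^6(\emptyset)=0$.

**6.5. Example.** Applying a derivation $\partial$ of a field $k$ to the structure constants of an algebra gives a Kodaira–Spencer class in $\mathrm{Op}^2(\emptyset)$. Suppose $\partial\tau\ne0$. Repeat the construction of 6.2 with $E=k^2$, four points of cross-ratio $\tau$, and no lines. The resulting first-order deformation changes the cross-ratio by $\partial\tau$, so the class is nonzero. If $\Omega^1_k$ is finite-dimensional, Theorem 6.3 shows that these classes exhaust $\mathrm{Op}^2(\emptyset)$.

**6.6. Corollary.** *For $k=\mathbb Z$ one has $\mathrm{Op}^5(\emptyset)=\mathbb Z/2$ and $\mathrm{Op}^7(\emptyset)=\mathbb Z/3$, while $\mathrm{Op}^l(\emptyset)=0$ for $l=1,2,3,4,6$. These nonzero classes are not little disks operations.*

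*Proof.* By A.4, the kernel of the trace on $\mathsf L$ is $2$-connected. Hence bar words of length at least $2$ contribute only in degrees $\ge8$, and $H_j(\mathsf Z)=\pi_{j-1}\mathsf L$ for $1<j<8$, while $H_1(\mathsf Z)=0$. In this range the only nonzero groups are $H_4=\mathbb Z/2$ and $H_6=\mathbb Z/3$. For $n=0$ we have $\mathsf G=\mathbb Z$. The result follows from Theorem 5.5 and universal coefficients. ∎

## Appendix A. Diagonals, bar constructions and functor homology

**A.1. Diagonals.** By the Eilenberg–Zilber theorem, the complex of the diagonal of a multi-cosimplicial module is naturally homotopy equivalent to the total complex. On normalized complexes, the shuffle map is a naturally split surjection with naturally contractible kernel. In particular, suppose that a map is a quasi-isomorphism in one direction for all values of the other indices. Then it is a quasi-isomorphism on diagonals.

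**A.2. Bar and cobar constructions.** Consider weight-graded dg rings and coalgebras which equal $\mathbb Z$ in weight $0$ and are free and bounded below in each weight. The following facts are standard, see [HMS].

- The bar and cobar constructions preserve quasi-isomorphisms, and the counit $\mathrm{Cob}\,\mathrm{Bar}\to\mathrm{id}$ is one.
- The multiplication $\mathrm{Cob}\,C\otimes\mathrm{Cob}\,C'\to\mathrm{Cob}(C\otimes C')$ is a quasi-isomorphism.
- If a dg ring is free as a graded ring, the projection from its reduced bar construction to its shifted indecomposables is a quasi-isomorphism.

**A.3. Pirashvili's lemma** [Pi]. *In the category of functors from $\mathcal P$ to $k$-modules, $\mathrm{Ext}^*(\mathrm{Id},\Phi)=0$ if $\Phi$ is constant, or if $\Phi=\Phi_1\otimes\Phi_2$ with $\Phi_1(0)=\Phi_2(0)=0$.*

Indeed, the zero object and the direct sum are two-sided adjoints of the functor to a point and of the diagonal. The first adjunction settles the constant case. In the other case, the two adjunctions give
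$$\mathrm{Ext}^*(\mathrm{Id},\Phi)=\mathrm{Ext}^*_{\mathcal P\times\mathcal P}\big(X\oplus Y,\ \Phi_1(X)\otimes\Phi_2(Y)\big)=\mathrm{Ext}^*\big(\mathrm{Id},\Phi_1\otimes\Phi_2(0)\big)\oplus\mathrm{Ext}^*\big(\mathrm{Id},\Phi_1(0)\otimes\Phi_2\big)=0 .$$

**A.4. Mac Lane homology.** The following results are used only in section 6. Pirashvili and Waldhausen [PW] proved that $\pi_*\mathsf L\cong THH_*(k)$. In the form given by Dundas and McCarthy [DM], the comparison is the zigzag of cyclic bar constructions
$$THH(\mathbb S[\mathcal P];\mathrm{Hom})\to THH(\mathcal P)\leftarrow THH(k).$$
Both maps are induced by monoidal functors, so the isomorphism is one of rings; see also [Ka, HR] on the products. The values we need are these.

- For a field of characteristic $0$, $THH_*(k)=\Omega_k^*$, by the Hochschild–Kostant–Rosenberg theorem.
- For a field of characteristic $p$, $THH_*(k)=\Omega^*_k[u]$ with $|u|=2$. This is [Bö] and [He, Theorem B], since $k$ is a filtered colimit of smooth $\mathbb F_p$-algebras.
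- For $i\ge1$, $THH_{2i-1}(\mathbb Z)=\mathbb Z/i$ and $THH_{2i}(\mathbb Z)=0$ [Bö].
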